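\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Zp}{\overline{\Z}_{(p)}}
\newcommand{\eps}{\epsilon}
\newcommand{\an}{\mathrm{an}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sparsity of integral points via a gap principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellenberg, Lawrence and Venkatesh proved that a variety carrying a geometric
variation of Hodge structure, whose period map has discrete fibers, has
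$O_\eps(B^\eps)$ integral points of height at most $B$. We give a short proof of
this theorem, and of its version for arbitrary period maps, that uses neither the
determinant method nor Hilbert schemes. Points are compared two at a time, by
means of Taylor's formula, Liouville's inequality and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K\subset\C$, a finite set $S$ of its primes, and a
quasi-projective $K$-variety $X\subset\P^m$, which may be singular. We are
concerned with the number of $S$-integral points of $X$ whose multiplicative
height is at most $B\geq 1$; conventions are in \S\ref{notation}. Our purpose is
to give a simpler proof of the two theorems of Ellenberg, Lawrence and Venkatesh
on this question.

\begin{thm}[{\cite[Theorem 1.1]{ELV}}]\label{thm1}
Suppose that $X_\C$ carries a geometric variation of Hodge structure whose period
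map has zero-dimensional fibers. Then, for every $\eps>0$, the number of
$S$-integral points of $X$ of height at most $B$ is $O_\eps(B^\eps)$.
\end{thm}

A variation is \emph{geometric} if it is a direct summand of $R^i\pi_*\C$ for a
smooth projective morphism $\pi\colon\mathfrak X\to X_\C$. The morphism $\pi$ need
not be defined over a number field. The second theorem makes no assumption on the
fibers of the period map.

\begin{thm}[{\cite[Theorem 1.2]{ELV}}]\label{thm2}
Let $\Phi$ be the period map of $R^i\pi_*\Q$, where $i\geq0$ and
$\pi\colon\mathfrak X\to X$ is smooth and projective. For every $\eps>0$, the
$S$-integral points of $X$ of height at most $B$ lie on $O_\eps(B^\eps)$
geometrically irreducible $K$-subvarieties, each contained in a fiber of $\Phi$.
\end{thm}

The map $\Phi$ is defined on the universal cover of $X^\an$. A subvariety is said
to be contained in a fiber if $\Phi$ is constant on each component of its preimage.

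If $X$ is not geometrically connected then $X(K)$ is empty, so from now on we
assume that it is. Call a locally closed $K$-subvariety $V\subset X$ \emph{small}
if it is smooth and geometrically irreducible, and $\pi_1(V^\an)$ has finite image
in the profinite completion of $\pi_1(X^\an)$. Both theorems follow from a
statement with no Hodge theory in it.

\begin{thm}\label{thm3}
For every $\eps>0$, the $S$-integral points of $X$ of height at most $B$ lie on
$O_\eps(B^\eps)$ small subvarieties.
\end{thm}

That only the fundamental group should matter was suggested in \cite[\S1.1]{ELV}.
Brunebarbe and Maculan \cite{BM} confirmed this by proving sparsity for normal
varieties with large \'etale fundamental group; Theorem \ref{thm3} recovers their
result too (Remark \ref{large}). Chiu \cite{Chiu} treated variations of mixed
Hodge structure.

\subsection{Discussion of the proof}

The proofs in \cite{ELV,BM,Chiu} share a plan. Integral points are lifted to
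twists of an \'etale cover of large degree. The determinant method of
Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, in Broberg's form
\cite{Broberg} or a variant of it, puts them on $O(B^\eps)$ hypersurfaces, and the
argument is repeated on each of these. The hypersurfaces move with $B$, so every
step must be uniform over all subvarieties of bounded degree. One therefore needs
the uniform determinant method, boundedness results for Hilbert schemes, and a
single cover that has large monodromy on all the relevant subvarieties at once.
The recent papers \cite{Chiu2,Mem} also rest on the determinant method.

We run the induction on closed subsets of $X\times X$ instead. These are chosen
\emph{before} $B$ is, and so the three ingredients just listed are not needed.

The model case is $X=\mathbb G_m$ over $\Q$. Let $x,x'$ be $S$-units of height at
most $B$, with $\ell$-th roots $y,y'$ that are congruent modulo a prime $p$. By
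Liouville's inequality, either $y=y'$ or $p\leq H(y-y')\leq 2B^{2/\ell}$. All
$\ell$-th roots of $S$-units lie in one number field, so they fall into
$O_\ell(p)$ classes modulo $p$. Taking $p$ a little larger than $2B^{2/\ell}$
leaves room for only $O_\ell(B^{2/\ell})$ values of $x$.

In general, let $W$ be a subvariety of $X\times X$ and $Y\to X$ an \'etale cover.
We replace $y-y'$ by a function on $Y\times Y$ whose order of vanishing along the
diagonal is much larger than its degree, and which is nonzero on a given component
above $W$. Linear algebra provides such a function, for suitable $Y$, as soon as
\emph{one} fiber of $W\to X$ has a component with infinite monodromy. The function
vanishes on congruent pairs of low height, and this cuts $W$ down. If no fiber has
such a component, then the fibers of $W$ already supply the small subvarieties we
want. The one estimate required is that differentiation raises degrees by an amount
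independent of the cover, and this follows from Cauchy's inequality. Covers are
used only over $\Kb$. Thus there are no twists, and the family in Theorem
\ref{thm1} does not have to be descended from $\C$.

Several ideas are borrowed. The use of \'etale covers and the Chevalley--Weil
theorem in this problem comes from \cite{EV,ELV}, and Hodge theory enters exactly
as it does in \cite{ELV,Br}. In \cite[\S1.1]{ELV} sparsity is explained informally
as repulsion between points of low height; Proposition \ref{gap} below is a
two-point statement of that kind. Sorting points modulo one of several primes of
size $B^\eps$ is a device of Heath-Brown \cite{HB}. Gap principles derived from the
diagonal go back to Mumford \cite{Mumford}, and Helfgott and Venkatesh \cite{HV}
combined them with congruences to count points on curves. A geometric analogue for
towers of compact curves is due to Hwang and To \cite{HT}. Our auxiliary function
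is an Hermite--Pad\'e form in the tradition of Thue and Siegel. Sections vanishing
to high order along a subvariety are used similarly in \cite{GFP,Barrios} to bound
greatest common divisors.

\subsection{Notation and integral models}\label{notation}

Let $\Kb$ be the algebraic closure of $K$ in $\C$. Varieties are integral, but
need not be geometrically irreducible. Fix a separated model $X_S$ of $X$, of
finite type over the ring $\mathfrak o_S$ of $S$-integers. The \emph{$S$-integral
points} are the elements of $X_S(\mathfrak o_S)\subset X(K)$. This includes the
models used in \cite{ELV}. Implied constants may depend on $K$, $S$, $X$ and $X_S$.

We write $H$ for the absolute multiplicative Weil height. Replacing it by a power,
such as the height relative to $K$, does not change the theorems. For a tuple
$a=(a_1,\dots,a_n)$ put $H(a)=H([1:a_1:\dots:a_n])$ and
\[
\|a\|_v=\max(1,|a_1|_v,\dots,|a_n|_v).
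\]
Here $v$ runs over the absolute values of $\Kb$ extending the standard ones of
$\Q$. We omit $v$ for the usual absolute value of $\C$.

For a rational prime $p$, let $\Zp$ be the ring of \emph{$p$-integral} elements of
$\Kb$, meaning those with $|\xi|_v\leq1$ for every $v$ above $p$. Since
$H(\xi)=H(1/\xi)$, we have Liouville's inequality:
\begin{equation}\label{liouville}
0\neq\xi\in p^N\Zp\quad\Longrightarrow\quad H(\xi)\geq p^N.
\end{equation}

\section{Standard results used in the proof}

\begin{lem}[Riemann existence, Chevalley--Weil]\label{CW}
\leavevmode
\begin{itemize}
\item[(a)] Analytification is an equivalence between finite \'etale covers of
$X_{\Kb}$ and finite covering spaces of $X^\an$. In particular, each finite
quotient $G$ of $\pi_1(X^\an)$ defines a Galois \'etale cover $X_G\to X_{\Kb}$
with group $G$.
\item[(b)] The cover $X_G$ has a model over a number field $L$ for which all
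points above the $S$-integral points of $X$ are $L$-rational.
\end{itemize}
\end{lem}

\begin{proof}
For (a), see \cite[XII 5.1 and XIII 4.6]{SGA1}. For (b), spread the cover out to a
finite \'etale cover of $X_S\otimes\OO_{K',S'}$, for some finite extension $K'/K$
and finite set of primes $S'$. A point above an $S$-integral point is then defined
over an extension of $K'$ of degree at most $\#G$, unramified outside $S'$. By
Hermite's theorem there are finitely many such extensions. Let $L$ be their
compositum.
\end{proof}

\begin{lem}[Deligne]\label{fixed}
Let $V$ be a smooth complex variety and $\pi\colon\mathfrak X\to V$ a smooth
projective morphism. If $R^i\pi_*\Q$ has finite monodromy, then its period map is
constant.
\end{lem}

\begin{proof}
After passing to a connected finite \'etale cover, the monodromy is trivial. By
\cite[Corollaire 4.1.2]{Deligne}, the space $H^0(V,R^i\pi_*\Q)$ is a Hodge
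substructure of each fiber, and the Hodge structure so induced on it is
independent of the fiber.
\end{proof}

We also use two facts from algebraic geometry.
\begin{itemize}
\item[(F1)] A connected $K$-scheme with a $K$-point is geometrically connected
\cite[4.5.13]{EGA}. If it is also smooth, it is therefore geometrically
irreducible.
\item[(F2)] Given a morphism $W\to U$ of $K$-varieties, there is a dense open
$W^\circ\subset W$ that is smooth over $K$ and has smooth fibers over $U$ (generic
smoothness). The number of connected components of these fibers is bounded
\cite[9.7.9]{EGA}.
\end{itemize}

By a \emph{chart} we mean a locally closed $K$-subvariety $U\subset X$ with a
finite \'etale morphism
\[
t=(t_1,\dots,t_n)\colon U\longrightarrow\Omega=\{g\neq0\}\subset\A^n_K,
\]
where $g$ is a nonzero polynomial, such that $H(t(x))\leq H(x)$ for all
$x\in U(K)$.

\begin{lem}\label{charts}
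The variety $X$ is a finite union of charts.
\end{lem}

\begin{proof}
Let $x_0$ be a homogeneous coordinate that does not vanish identically on $X$.
Choose a transcendence basis $t_1,\dots,t_n$ of $K(X)$ among the ratios $x_j/x_0$.
Then $t\colon X\cap\{x_0\neq0\}\to\A^n$ does not increase heights. It is dominant
and generically finite, hence finite \'etale over some set $\{g\neq0\}$. This gives
a dense open chart. Apply induction on dimension to the irreducible components of
its complement.
\end{proof}

\section{Reduction to Theorem \ref{thm3}}

Let $\pi\colon\mathfrak X\to X_\C$ be smooth and projective, and let $\Phi$ be the
period map of $R^i\pi_*\Q$. Monodromy on integral cohomology modulo torsion gives
a homomorphism
\[
\pi_1(X^\an)\longrightarrow\GL_r(\Z)\subset\GL_r(\widehat\Z).
\]
The last group is profinite, so the map to it factors through the profinite
completion of $\pi_1(X^\an)$. Thus the monodromy on a small subvariety $V$ is
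finite. By Lemma \ref{fixed}, $V$ is contained in a fiber of $\Phi$. Hence Theorem
\ref{thm3} implies Theorem \ref{thm2}.

If closed subvarieties are wanted, replace $V$ by its closure $\overline V$ in $X$.
In each irreducible component of the preimage of $\overline V$ in the universal
cover, the points above $V$ form the complement of a proper analytic subset. This
complement is connected and dense, so $\Phi$ is constant on the component.

The period map of any direct summand of $R^i\pi_*\C$ is also locally constant
along $V$. Under the hypothesis of Theorem \ref{thm1}, every small subvariety is
therefore a single point. Hence Theorem \ref{thm3} implies Theorem \ref{thm1}.

\begin{rem}\label{large}
Suppose that $X_{\Kb}$ is normal and has large \'etale fundamental group. This
means that, for every closed subvariety of positive dimension, the \'etale
fundamental group of its normalization has infinite image in that of $X_{\Kb}$.
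If $V$ is small, then $V_{\Kb}$ is a dense open subset of the normalization of its
closure, and this inclusion is surjective on fundamental groups. So $V$ is again a
point, and we obtain the main theorem of \cite{BM}.
\end{rem}

\section{Proof of Theorem \ref{thm3}}

By Lemma \ref{charts}, it suffices to treat those $S$-integral points of $X$ that
lie on one chart $t\colon U\to\Omega=\{g\neq0\}\subset\A^n$. They are not assumed
to be integral on $U$. A $K$-point is small, so we may suppose $n\geq1$. Put
$d=\deg g$.

The letter $G$ always denotes a finite quotient of $\pi_1(X^\an)$. Let $Y=Y_G$ be
the preimage of $U_{\Kb}$ in $X_G$. It is a smooth affine $\Kb$-scheme, possibly
disconnected, and it is finite \'etale over $\Omega_{\Kb}$, say of degree $e$. We
regard the $t_i$ and $g=g(t)$ as functions on $Y$. Since $t$ is \'etale, the
partial derivatives $\partial^\alpha$ with respect to $t$ act on $\OO(Y)$. For each
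$G$ we fix generators $z=(z_1,\dots,z_s)$ of the $\Kb$-algebra $\OO(Y)$.

\subsection{Functions on a cover}

We measure the degree of a function by its growth. For an integer $k\geq0$, put
\[
R_k=\{f\in\OO(Y):\ |f|/\|t\|^k\text{ is bounded on }Y(\C)\}.
\]
These $\Kb$-vector spaces increase with $k$, and $R_kR_l\subset R_{k+l}$. Also
$t_i\in R_1$ and $g\in R_d$. What matters in the next lemma is that $n$ and $d$ do
not depend on $G$. The other constants may.

\begin{lem}\label{growth}
\leavevmode
\begin{itemize}
\item[(a)] For each $f\in\OO(Y)$ there are $l,k\geq0$ with $g^lf\in R_k$.
\item[(b)] If $f\in R_k$, then $|f(y)|_v\leq c_v\|t(y)\|_v^k$ for all $v$ and all
$y\in Y(\Kb)$. Here $c_v\geq1$ depends only on $f$ and the place of $\Q$ below
$v$, and equals $1$ for all but finitely many places of $\Q$.
\item[(c)] $\dim R_k=O(k^n)$ for $k\geq1$.
\item[(d)] If $f\in R_k$, then $g^{|\alpha|}\partial^\alpha f\in R_{k+d|\alpha|}$
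for every multi-index $\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z^e+b_1Z^{e-1}+\dots+b_e$ be the characteristic polynomial of $f$ over
$\Kb[t,1/g]$. Its roots at a point of $\Omega$ are the values of $f$ on the fiber.
Hence
\begin{equation}\label{root}
|f(y)|_v\leq 2\max_j|b_j(t(y))|_v^{1/j},
\end{equation}
where the factor $2$ can be dropped for nonarchimedean $v$. The same bound holds
on $Y(\C)$.

We claim that $f\in R_k$ if and only if each $b_j$ is a polynomial in $t$ of
degree at most $jk$. The condition is sufficient by \eqref{root}. Conversely, if
$f\in R_k$ then $|b_j|\ll\|t\|^{jk}$ on $\Omega(\C)$. So $b_j$ is entire by
Riemann's extension theorem, and is a polynomial of degree at most $jk$ by
Liouville's theorem.

Multiplying $f$ by $g^l$ multiplies $b_j$ by $g^{jl}$, so the claim gives (a). The
claim and \eqref{root} give (b). For (c), use (a) to choose a basis
$f_1,\dots,f_e$ of the \'etale $\Kb(t)$-algebra
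$\OO(Y)\otimes_{\Kb[t]}\Kb(t)$ inside some $R_l$. The trace form is nondegenerate,
so $f\mapsto(\Tr(ff_j))_j$ is injective. By the claim, it sends $R_k$ to
$e$-tuples of polynomials of degree at most $k+l$.

For (d), choose $C>0$ such that
\[
|g(a)|\leq C\|a\|^d,\qquad |g(a+h)-g(a)|\leq C\|a\|^d\max_i|h_i|
\]
for all $a,h\in\C^n$ with $\max_i|h_i|\leq1$. Let $y\in Y(\C)$ and $a=t(y)$, and
put $r=|g(a)|/(2C\|a\|^d)\leq\frac12$. The polydisc with center $a$ and radius $r$
lies in $\Omega(\C)$. Being simply connected, it lifts to a neighborhood of $y$,
on which $|f|\ll\|a\|^k$. Cauchy's inequality gives
\[
|\partial^\alpha f(y)|\ll r^{-|\alpha|}\|a\|^k
\ll|g(a)|^{-|\alpha|}\|a\|^{k+d|\alpha|},
\]
with constants independent of $y$.
\end{proof}

We write $(y,y')$ for a point of $Y\times Y$, and abbreviate $t=t(y)$ and
$t'=t(y')$. Let $P_k\subset\OO(Y\times Y)$ be the span of the functions
$f(y)(t')^\beta$ with $f\in R_k$ and $|\beta|\leq k$. These functions are
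invariant under $1\times G$, and
\begin{equation}\label{Pk}
P_kP_l\subset P_{k+l},\qquad \dim P_k=O(k^{2n}).
\end{equation}
For $f\in R_k$ and $N\geq1$, consider the Taylor polynomial
\[
\tau_N(f)=\sum_{|\alpha|<N}\frac{\partial^\alpha f(y)}{\alpha!}\,(t'-t)^\alpha
\ \in\ \OO(Y\times Y).
\]
Let $I$ be the ideal of the diagonal, which is generated by the $z_j(y')-z_j(y)$.
Then
\begin{equation}\label{taylor}
g(t)^N\tau_N(f)\in P_{k+(d+1)N},\qquad f(y')-\tau_N(f)\in I^N.
\end{equation}
The first assertion follows from Lemma \ref{growth}(d). The second can be checked
in the completed local rings at closed points of the diagonal. There $t$ and
$t'-t$ are coordinates and the $t'_i-t_i$ generate $I$, so it is Taylor's formula.

\subsection{Neighboring pairs on a subvariety}

Fix an integer $A\geq1$.

\begin{defn}
Let $p$ be a prime. Points $x,x'\in U(K)$ are \emph{$(G,p)$-neighbors} if
$H(x),H(x')\leq p^A$ and they have lifts $y,y'\in Y_G(\Kb)$ such that
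\begin{equation}\label{cong}
z(y)\text{ and }z(y')\text{ are $p$-integral and congruent modulo }p\Zp.
\end{equation}
\end{defn}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
Let $W\subset U\times U$ be a smooth, geometrically irreducible, locally closed
$K$-subvariety. Suppose that $W$ contains $\{x_0\}\times V$, where $x_0\in U(K)$
and $V\subset U$ is a smooth, geometrically irreducible subvariety that is not
small. Then there are $G$ and $p_0$ such that the pairs in $W(K)$ which are
$(G,p)$-neighbors for some $p\geq p_0$ are not Zariski dense in $W$.
\end{lem}

\begin{proof}
Put
\[
M=3A+1,\qquad \lambda=2+(d+1)M,\qquad D=\lambda^{2n}+1.
\]
Since $V$ is not small, we can choose $G$ so that the image of $\pi_1(V^\an)$ in
$G$ has order at least $D$.

The preimage of $W_{\Kb}$ in $Y\times Y$ is finite \'etale over $W_{\Kb}$. So it
has finitely many connected components $T$, and each is integral and is finite and
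surjective over $W_{\Kb}$. Fix $T$. We will find a nonzero function on $T$ that,
for all large $p$, vanishes at every $(y,y')\in T(\Kb)$ which satisfies
\eqref{cong} and lies above points of height at most $p^A$. This suffices, because
the image of its zero locus in $W$ is closed and has dimension less than $\dim W$.

\smallskip
\emph{Step 1: independent functions.}
Choose $(y_0,y_1)\in T(\Kb)$ above a point of $\{x_0\}\times V$. Let
$\widetilde V$ be the connected component through $y_1$ of the preimage of
$V_{\Kb}$ in $Y$. Its stabilizer $G_0\subset G$ is conjugate to the image of
$\pi_1(V^\an)$, so $\#G_0\geq D$. The group $1\times G_0$ permutes the components
above $W_{\Kb}$ and preserves $\{y_0\}\times\widetilde V\subset T$. Hence it
preserves $T$.

Choose $\theta\in\OO(Y)$ taking distinct values at the points $\gamma y_1$,
$\gamma\in G_0$. Multiplication by a power of $g$ keeps these values distinct. By
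Lemma \ref{growth}(a), we may therefore assume that
$1,\theta,\dots,\theta^{D-1}\in R_{k_0}$ for some $k_0\geq1$. For any $k$ and any
$a_0,\dots,a_{D-1}\in P_k$, we have
\begin{equation}\label{indep}
\sum_{j<D}a_j\,\theta(y')^j=0\text{ on }T
\quad\Longrightarrow\quad a_0=\dots=a_{D-1}=0\text{ on }T.
\end{equation}
Indeed, apply $1\times G_0$ to the relation. This fixes the $a_j$, so the
polynomial $\sum_{j<D}a_jZ^j$ has at least $D$ distinct roots
$\theta(\gamma y')$ in the domain $\OO(T)$.

\smallskip
\emph{Step 2: the auxiliary function.}
Let $\overline P_k$ be the image of $P_k$ in $\OO(T)$. For $k\geq k_0$ we have
$k+k_0+(d+1)Mk\leq\lambda k$. So \eqref{Pk} and \eqref{taylor} give a linear map
\[
(\overline P_k)^{\oplus D}\longrightarrow\overline P_{\lambda k},\qquad
(a_j)\longmapsto g(t)^{Mk}\sum_{j<D}a_j\,\tau_{Mk}(\theta^j).
\]
If it were injective for every $k\geq k_0$, we would have
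$\dim\overline P_{\lambda^\nu k_0}\geq D^\nu$ for all $\nu\geq0$. But this
dimension is $O(\lambda^{2n\nu})$ by \eqref{Pk}, and $D>\lambda^{2n}$.

Fix, then, some $k\geq k_0$ and $a_0,\dots,a_{D-1}\in P_k$ representing a nonzero
element of the kernel. Set
\[
F=\sum_{j<D}a_j\bigl(\theta(y')^j-\tau_{Mk}(\theta^j)\bigr)\in\OO(Y\times Y).
\]
By \eqref{taylor}, $F\in I^{Mk}$. Since $g(t)$ is invertible, the Taylor terms
cancel on $T$:
\begin{equation}\label{onT}
F=\sum_{j<D}a_j\,\theta(y')^j\quad\text{on }T.
\end{equation}
By \eqref{indep}, $F$ is not identically zero on $T$. Note that $F$ has been
chosen without reference to $p$.

\smallskip
\emph{Step 3: vanishing.}
Let $(y,y')\in T(\Kb)$ satisfy \eqref{cong} and lie above points $x,x'\in U(K)$ of
height at most $p^A$. Put $\xi=F(y,y')$.

Since $F\in I^{Mk}$, we can write $F$ as a polynomial in $z(y)$ and $z(y')-z(y)$
in which every monomial has degree at least $Mk$ in the second set of variables.
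For large $p$ its coefficients are $p$-integral, and then $\xi\in p^{Mk}\Zp$.

On the other hand, \eqref{onT} and Lemma \ref{growth}(b) give
$\|\xi\|_v\leq c_v\|t\|_v^k\|t'\|_v^{2k}$, with constants $c_v$ of the kind
described there. Taking the weighted product over all places, we get
\[
H(\xi)\leq C\,H(x)^kH(x')^{2k}\leq Cp^{3Ak},
\]
with $C$ independent of $p$, $y$ and $y'$. For $p>C$ the right side is less than
$p^{Mk}$. So $\xi=0$ by \eqref{liouville}.
\end{proof}

We deduce the gap principle. It concerns all rational points of $U$, integral or
not.

\begin{prop}\label{gap}
Let $W\subset U\times U$ be Zariski closed. There are $G$, $p_0$ and $C$ with the
following property. For every prime $p\geq p_0$ and every $x\in U(K)$, the
$(G,p)$-neighbors $x'$ of $x$ with $(x,x')\in W$ lie on at most $C$ small
subvarieties.
\end{prop}

\begin{proof}
Any two finite quotients $G_1,G_2$ of $\pi_1(X^\an)$ are dominated by a third,
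$G$. The maps $Y_G\to Y_{G_i}$ are given by polynomials in the chosen coordinates.
So for large $p$, any $(G,p)$-neighbors are also $(G_i,p)$-neighbors for $i=1,2$.
We may therefore combine finitely many choices of $G$ freely.

We use Noetherian induction on $W$, the empty set being trivial. By the previous
paragraph, we may assume that $W$ is irreducible. Give it the reduced structure,
and choose $W^\circ\subset W$ as in (F2) for the first projection. Consider the
connected components $V$ of the fibers $W^\circ_x\subset U$, for $x\in U(K)$, that
have a $K$-point. Each is smooth and, by (F1), geometrically irreducible.

Suppose that all these $V$ are small. For each $x$, the points $x'\in U(K)$ with
$(x,x')\in W^\circ$ then lie on a bounded number of small subvarieties, by (F2).
The remaining pairs are handled by the inductive hypothesis for
$W\setminus W^\circ$.

Suppose instead that some $V$ is not small. Then $W^\circ$ has a $K$-point, so it
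is geometrically irreducible by (F1), and Lemma \ref{key} applies to it. We obtain
$G$, $p_0$ and a closed subset $W_1\subsetneq W$, which we take to contain
$W\setminus W^\circ$, such that all pairs of $(G,p)$-neighbors in $W$ with
$p\geq p_0$ lie in $W_1$. Now apply the inductive hypothesis to $W_1$.
\end{proof}

\subsection{Conclusion of the proof}

Let $\kappa=[K:\Q]$. Given $\eps>0$, choose the integer $A$ so that
$1+(n+1)\kappa\leq A\eps$. Take $G$, $p_0$ and $C$ from Proposition \ref{gap} with
$W=U\times U$. Let $\Sigma_B$ be the set of $S$-integral points of $X$ that lie on
$U$ and have height at most $B$. This set is finite and points are small, so we may
assume that $B$ is large. Put $Q=B^{1/A}$.

We first assign a prime to each point. For $x\in\Sigma_B$, the tuple
\[
u(x)=\bigl(t(x),\,1/g(t(x))\bigr)\in K^{n+1}
\]
has height $O(B^{d+1})$, hence at most $B^{d+2}$. Each prime $p$ for which $u(x)$
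is not $p$-integral contributes a factor of at least $p^{1/\kappa}$ to this
height. So there are at most $\kappa A(d+2)$ such primes $p\geq Q$. By Chebyshev's
estimates, the number of primes in $[Q,2Q]$ tends to infinity with $Q$. Thus
$\Sigma_B$ is the union, over the primes $p\in[Q,2Q]$, of the sets
\[
\Sigma_{B,p}=\{x\in\Sigma_B:\ u(x)\text{ is $p$-integral}\}.
\]

Next we count residue classes. Each coordinate $z_j$ of $Y$ satisfies a monic
equation of degree $e$ whose coefficients are polynomials in $u=(t,1/g)$. By Lemma
\ref{CW}(b), there is a number field $L\supset K$, independent of $B$, that
contains the coefficients of these polynomials and the values $z_j(y)$ at all
points $y$ above $\Sigma_B$. This is our only use of $S$-integrality. Since $B$ is
large, every prime $p\in[Q,2Q]$ is at least $p_0$ and is unramified in $L$, and
the polynomials have $p$-integral coefficients.

Fix such a $p$, and choose a lift $y\in Y(\Kb)$ of each $x\in\Sigma_{B,p}$. The
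monic equations show that $z(y)$ is $p$-integral. There are at most
$p^{(n+1)\kappa}$ possibilities for $u(x)$ modulo $p$. Once this residue is fixed,
each $z_j(y)$ reduces to a root of a fixed monic polynomial of degree $e$ over
$\OO_L/p\OO_L$. That ring is a product of at most $[L:\Q]$ fields, so there are at
most $e^{[L:\Q]}$ such roots. Hence the residue of $z(y)$ modulo $p$ divides
$\Sigma_{B,p}$ into at most
\[
e^{s[L:\Q]}\,p^{(n+1)\kappa}=O_\eps\bigl(Q^{(n+1)\kappa}\bigr)
\]
classes.

Since $B=Q^A\leq p^A$, any two points in the same class are $(G,p)$-neighbors. By
Proposition \ref{gap}, each class lies on at most $C$ small subvarieties. Summing
over the classes and over $p\in[Q,2Q]$, we cover $\Sigma_B$ by
\[
O_\eps\bigl(Q^{1+(n+1)\kappa}\bigr)=O_\eps(B^\eps)
\]
small subvarieties. This proves Theorem \ref{thm3}, and with it Theorems
\ref{thm1} and \ref{thm2}. \qed

\end{document}
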